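# Transition Mean Values of Real Characters without Smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Conrey–Farmer–Soundararajan formula for the double sum of Jacobi symbols, by cutting the range of summation along its diagonal. The resulting error term is best possible apart from two logarithms.

## 1. Introduction and statement of results

Consider the sum of Jacobi symbols
$$
S(X,Y):=\sum_{\substack{m\le X\\ m\text{ odd}}}\ \sum_{\substack{n\le Y\\ n\text{ odd}}}\left(\frac mn\right).
$$
When one of $X,Y$ is much larger than the other, the terms in which the shorter variable is a square dominate. Conrey, Farmer and Soundararajan [CFS] determined what happens in between. They proved that, for all large $X$ and $Y$,
$$
S(X,Y)=\frac2{\pi^2}C\Big(\frac YX\Big)X^{3/2}+O\big((XY^{7/16}+YX^{7/16})\log XY\big),\tag{1.1}
$$
and they gave two expressions for $C$:
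$$
C(\alpha)=\sqrt\alpha+\frac1{2\pi}\sum_{k=1}^\infty\frac1{k^2}\int_0^\alpha\sqrt y\,\Big(1-\cos\frac{2\pi k^2}y+\sin\frac{2\pi k^2}y\Big)dy,\tag{1.2}
$$
$$
C(\alpha)=\alpha+\alpha^{3/2}\,\frac2\pi\sum_{k=1}^\infty\frac1{k^2}\int_0^{1/\alpha}\sqrt y\,\sin\frac{\pi k^2}{2y}\,dy.\tag{1.3}
$$
Their proof smooths both variables, applies Poisson summation, uses a table of Gauss sums at prime powers, and treats unbalanced $X,Y$ separately. The equality of (1.2) and (1.3) is left as an exercise. Čech [C] later reduced the error to $O(XY^{1/4+\varepsilon}+YX^{1/4+\varepsilon})$, using Blomer's continuation and mean square bound for a double Dirichlet series [B].

The proof given here needs no smoothing, no table of Gauss sums, no Dirichlet series and no division into ranges. It produces $C$ in a form free of integrals. Put
$$
A(t):=t+\frac1\pi\sum_{k=1}^\infty\frac{1-\cos2\pi k^2t+\sin2\pi k^2t}{k^2},\qquad
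B(t):=t+\frac4\pi\sum_{k=1}^\infty\frac{\sin(\pi k^2t/2)}{k^2}.
$$

**Theorem 1.** *For $\alpha>0$ define*
$$
C(\alpha):=\tfrac13\big(\alpha^{3/2}A(1/\alpha)+B(\alpha)\big).\tag{1.4}
$$
*Then, uniformly for $X,Y\ge2$,*
$$
S(X,Y)=\frac2{\pi^2}C\Big(\frac YX\Big)X^{3/2}+O\big((X+Y)\log X\log Y\big).\tag{1.5}
$$
*This function $C$ also satisfies (1.2) and (1.3).*

Theorem 1 contains (1.1) in every range: if $Y\le X$, the error in (1.5) is $\ll X\log X\log Y\ll XY^{7/16}\log XY$, and the case $X\le Y$ is symmetric. On the diagonal it reads
$$
S(X,X)=\Big(\frac4{3\pi^2}+\frac1{3\pi}\Big)X^{3/2}+O(X\log^2X).
$$
The error in (1.5) cannot be replaced by $o(X+Y)$. Indeed, the main term is continuous, while $S(X,Y)$ jumps by $\gg X$ as $Y$ passes the square of an odd prime.

Besides quadratic reciprocity, we quote four textbook facts, each stated where it is used. They are the quadratic Gauss sum to a squarefree modulus, the Fourier series of the sawtooth function, the Pólya–Vinogradov inequality, and the transformation law of the theta function. The last is needed only to derive (1.2) and (1.3).

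Section 2 explains the idea and states a formula for sums over triangles. Section 3 deduces (1.5) from that formula and splits the triangle sum into a main term and a remainder. These are treated in Sections 4 and 5. Section 6 proves (1.2) and (1.3).

## 2. Motivation: summing over triangles

Throughout, $n$ and $d$ denote odd positive integers and $e(x)=e^{2\pi ix}$. We put $\epsilon_n=1$ or $i$ according as $n\equiv1$ or $3\pmod4$.

As in [CFS], we expand the inner sum in a Fourier series and find that the square frequencies give the main term. Two changes make the argument short.

The first concerns the region. The Fourier expansion of a sum over $m\le X$ to the modulus $n$ contains the phases $e(kX/n)$, which oscillate as $n$ varies. For a sum over $m\le tn$ the phases are $e(kt)$, and they come outside the sum over $n$. Pólya's expansion is used in this way for prime moduli in [HL], for example. Our observation is that the rectangle is the union of two such triangles, and reciprocity allows each to be expanded in its own variable.

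The second change concerns imprimitive characters. For $m\in\mathbb Z$ put
$$
\lambda(m,n):=\sum_{d^2\mid(m,n)}d\left(\frac{m/d^2}{n/d^2}\right).
$$
This completed symbol turns out to be its own finite Fourier transform for every $n$. It is not new. It is the $n$th coefficient of Zagier's $L$-series of discriminant $4m$ (see [Z] and [SY, §2]), and it corresponds to the extra zeta factor in the double Dirichlet series of [B] and [C].

Since $d^2\equiv1\pmod4$, the function $\lambda$ inherits from the Jacobi symbol the rules
$$
\lambda(m+n,n)=\lambda(4m,n)=\lambda(m,n),\qquad \lambda(n,m)=(-1)^{(m-1)(n-1)/4}\lambda(m,n),\tag{2.1}
$$
the last for odd $m>0$. Möbius inversion gives
$$
\left(\frac mn\right)=\sum_{d^2\mid(m,n)}\mu(d)\,d\,\lambda(m/d^2,n/d^2).\tag{2.2}
$$

Our main terms involve the following version of Riemann's function:
$$
F(z):=z+\sum_{k=1}^\infty\frac{e(k^2z)-1}{\pi ik^2}\qquad(\operatorname{Im}z\ge0).
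$$
For real $t$ we have $A(t)=\operatorname{Re}F(t)+\operatorname{Im}F(t)$ and $B(t)=4\operatorname{Re}F(t/4)$. For $t>0$ we have $F(t)\ll t+\sum_k\min(t,k^{-2})\ll t+\sqrt t$. Hence, by (1.4),
$$
C(\alpha)\ll\sqrt\alpha+\alpha.\tag{2.3}
$$

**Theorem 2.** *Let $N\ge1$, and let $I$ be an interval with real endpoints $u<v$, each of which may be included or not. Then*
$$
T(I,N):=\sum_{n\le N}\epsilon_n\sum_{\substack{m\in\mathbb Z\\ m/n\in I}}\lambda(m,n)=\frac{N^{3/2}}6\big(F(v)-F(u)\big)+O\big(N\log2N+N(v-u)\big).
$$

## 3. Initial reductions

We first deduce (1.5) from Theorem 2. For $X,Y\ge1$, let $S^*(X,Y)$ be the sum $S(X,Y)$ with $\lambda(m,n)$ in place of the Jacobi symbol. Separate the terms with $m/n\le X/Y$ from the rest, and in the rest exchange the names of $m$ and $n$. This gives $S^*(X,Y)=S_1+S_2$, where
$$
S_1=\sum_{n\le Y}\ \sum_{\substack{0<m/n\le X/Y\\ m\text{ odd}}}\lambda(m,n),\qquad
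S_2=\sum_{n\le X}\ \sum_{\substack{0<m/n<Y/X\\ m\text{ odd}}}\lambda(n,m).
$$
To treat both at once, let $J$ be $(0,t]$ or $(0,t)$, and for $c=\pm1$ put
$$
T_c:=\sum_{n\le N}\epsilon_n\sum_{\substack{m/n\in J\\ m\equiv cn\ (\mathrm{mod}\ 4)}}\lambda(m,n).
$$
The real part of $T_c$ collects the terms with $n\equiv1\pmod 4$, and the imaginary part those with $n\equiv3$. The sign in the reciprocity law (2.1) is negative exactly when $n\equiv3$ and $c=1$. Therefore
$$
\begin{aligned}
S_1&=\operatorname{Re}(T_{-1}+T_1)+\operatorname{Im}(T_{-1}+T_1)&&\text{with } N=Y,\ J=(0,X/Y],\\
S_2&=\operatorname{Re}(T_{-1}+T_1)+\operatorname{Im}(T_{-1}-T_1)&&\text{with } N=X,\ J=(0,Y/X).
\end{aligned}
$$

Writing $m=cn+4j$, we have $\lambda(m,n)=\lambda(j,n)$ by (2.1), so $T_c=T((J-c)/4,N)$. Now $e(-ck^2/4)$ equals $1$ for even $k$ and $-ic$ for odd $k$. It follows that
$$
F\Big(\frac{t-c}4\Big)-F\Big(\frac{-c}4\Big)=P-icQ,\qquad\text{where } P=\tfrac14F(t),\quad P+Q=F(t/4).
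$$
By Theorem 2, in both cases,
$$
T_c=\tfrac16N^{3/2}(P-icQ)+O\big((X+Y)\log2XY\big).
$$
The main term of $S_1$ is thus $\frac13Y^{3/2}(\operatorname{Re}P+\operatorname{Im}P)=\frac1{12}Y^{3/2}A(X/Y)$. That of $S_2$ is $\frac13X^{3/2}\operatorname{Re}(P+Q)=\frac1{12}X^{3/2}B(Y/X)$. Adding them,
$$
S^*(X,Y)=\tfrac14C(Y/X)X^{3/2}+O\big((X+Y)\log2XY\big).\tag{3.1}
$$

Now let $X,Y\ge2$ and $Z=\min(X,Y)$. By (2.2) and (3.1),
$$
\begin{aligned}
S(X,Y)&=\sum_{d\le\sqrt Z}\mu(d)\,d\,S^*(X/d^2,Y/d^2)\\
&=\tfrac14C(Y/X)X^{3/2}\sum_{d\le\sqrt Z}\frac{\mu(d)}{d^2}+O\big((X+Y)\log XY\,\log Z\big).
\end{aligned}
$$
As $d$ is odd, the last sum is $8/\pi^2+O(Z^{-1/2})$. By (2.3), $C(Y/X)X^{3/2}\ll(X+Y)\sqrt Z$. Since $\log XY\log Z\le2\log X\log Y$, we obtain (1.5).

We turn to Theorem 2, beginning with the Fourier transform of $\lambda$. The following lemma is a finite analogue of the functional equation of Zagier's series, and rests on the same symmetry (compare [SY, §2]).

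**Lemma 1.** *For every integer $k$,*
$$
\epsilon_n\sum_{m\bmod n}\lambda(m,n)\,e(-km/n)=\sqrt n\,\lambda(k,n).
$$

*Proof.* Write $n=rs^2$ with $r$ squarefree, so that $\epsilon_n=\epsilon_r$. Gauss's formula [MV, Chapter 9] states that, for all integers $h$,
$$
\epsilon_r\sum_{j\bmod r}\Big(\frac jr\Big)e(-hj/r)=\sqrt r\,\Big(\frac hr\Big).
$$
For $q\mid s^2$ put $\chi_q(m)=\big(\frac{m/q}r\big)$ if $q\mid m$, and $\chi_q(m)=0$ otherwise. If $qq'=s^2$, then
$$
\epsilon_n\sum_{m\bmod n}\chi_q(m)e(-km/n)=\epsilon_r\sum_{j\bmod rq'}\Big(\frac jr\Big)e\Big(\frac{-kj}{rq'}\Big)=\sqrt r\,q'\chi_{q'}(k).\tag{3.2}
$$
Indeed, the shift $j\mapsto j+r$ shows that the middle sum vanishes unless $q'\mid k$. In that case it is $q'$ copies of Gauss's sum.

For $a\mid s$ and $a^2\mid m$ we have $\big(\frac{m/a^2}{n/a^2}\big)=\big(\frac{m/a^2}r\big)\sum_{b\mid(m/a^2,\,s/a)}\mu(b)$. Hence
$$
\lambda(m,n)=\sum_{abc=s}a\,\mu(b)\Big(\frac br\Big)\chi_{a^2b}(m).
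$$
By (3.2), the transform replaces $a\chi_{a^2b}(m)$ by $\sqrt r\,abc^2\chi_{c^2b}(k)=\sqrt n\,c\chi_{c^2b}(k)$. Exchanging $a$ and $c$ gives the lemma. ∎

Put $\eta(x)=\min\big(1,1/(N\|x\|)\big)$, where $\|x\|$ is the distance from $x$ to the nearest integer. The truncated sawtooth series [MV, Appendix D] is
$$
x-\lfloor x\rfloor-\tfrac12=-\sum_{0<|k|\le N}\frac{e(kx)}{2\pi ik}+O(\eta(x)).
$$
Applying it at $v-x$ and $u-x$ and subtracting, we get
$$
\#\{h\in\mathbb Z:x+h\in I\}=\sum_{|k|\le N}c_k\,e(-kx)+O\big(\eta(x-u)+\eta(x-v)\big),\qquad c_k:=\int_u^ve(kt)\,dt.
$$
The error term absorbs any choice of endpoints, and $|c_k|\le1/|k|$ for $k\ne0$. Take $x=m/n$, multiply by $\epsilon_n\lambda(m,n)$, and sum over $m\bmod n$ and $n\le N$. By Lemma 1,
$$
T(I,N)=\sum_{|k|\le N}c_k\sum_{n\le N}\sqrt n\,\lambda(k,n)+O\big(E(u)+E(v)\big),\tag{3.3}
$$
where
$$
E(w):=\sum_{n\le N}\ \sum_{m\bmod n}|\lambda(m,n)|\,\eta(m/n-w).
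$$
Write the right side of (3.3) as $M+R$, where $M$ consists of the terms $k=0,1,4,9,\dots$ and $R$ is everything else. Both will be handled through the identity
$$
\sum_{n\le y}\lambda(k,n)=\sum_{d^2\mid k}d\sum_{n\le y/d^2}\left(\frac{k/d^2}n\right),\tag{3.4}
$$
which is immediate from the definition of $\lambda$.

## 4. The remainder term $R$

We show that $R\ll N\log2N$.

The points $j/q$ are equally spaced modulo $1$, so $\sum_{j\bmod q}\eta(j/q-w)\ll1+(q/N)\log2q$. Using $|\lambda(m,n)|\le\sum_{d^2\mid(m,n)}d$, and writing $m=d^2j$ and $n=d^2q$, we find
$$
E(w)\ll\sum_{d\le\sqrt N}d\sum_{q\le N/d^2}\Big(1+\frac{\log2N}{d^2}\Big)\ll N\log2N.
$$

Now suppose that $|k|\le N$ and $k$ is not a square. This includes every negative $k$. The inner sum in (3.4) is then a sum of a nonprincipal character modulo $4|k|/d^2$. The Pólya–Vinogradov inequality [MV, Chapter 9] bounds every partial sum of a nonprincipal character modulo $q$ by $O(\sqrt q\log q)$. So each $d$ contributes $O(\sqrt{|k|}\log2N)$ to (3.4), uniformly in $y$. By partial summation, these $k$ contribute to (3.3)
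$$
\ll\sqrt N\log2N\sum_{0<|k|\le N}\ \sum_{d^2\mid k}\frac1{\sqrt{|k|}}
\ll\sqrt N\log2N\sum_d\frac1d\sum_{1\le j\le N/d^2}\frac1{\sqrt j}\ll N\log2N.
$$

## 5. The main term $M$

We have $\lambda(0,n)=\sqrt n$ if $n$ is a square, and $\lambda(0,n)=0$ otherwise. The term $k=0$ is therefore
$$
(v-u)\sum_{d\le\sqrt N}d^2=(v-u)\Big(\frac{N^{3/2}}6+O(N)\Big).
$$

For $k=\ell^2$ with $\ell\ge1$, the inner sum in (3.4) counts the positive integers up to $y/d^2$ that are coprime to $2\ell/d$. Thus
$$
\sum_{n\le y}\lambda(\ell^2,n)=\sum_{d\mid\ell}\Big(\frac y{2\ell}\varphi(2\ell/d)+O(\ell)\Big)=\frac y2+O(\ell^2).
$$
Here we used that the sum of $\varphi(2\ell/d)$ over odd $d\mid\ell$ equals $\ell$. It counts the odd residues modulo $2\ell$, sorted by their greatest common divisor with $2\ell$.

Partial summation gives $\sum_{n\le N}\sqrt n\,\lambda(\ell^2,n)=\frac13N^{3/2}+O(\ell^2\sqrt N)$. Since $|c_{\ell^2}|\le\ell^{-2}$, we obtain
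$$
M=\frac{N^{3/2}}6\Big(v-u+\sum_{1\le\ell\le\sqrt N}\frac{e(\ell^2v)-e(\ell^2u)}{\pi i\ell^2}\Big)+O\big(N+N(v-u)\big).
$$
Extending the sum to all $\ell\ge1$ costs $O(N)$ and turns the bracket into $F(v)-F(u)$. Together with Section 4, this proves Theorem 2, and hence (1.5). ∎

## 6. The integral expressions for $C(\alpha)$

It remains to derive (1.2) and (1.3) from (1.4). We integrate the theta transformation law, as in Duistermaat's treatment of the self-similarity of Riemann's function [Du].

The function $F$ is continuous for $\operatorname{Im}z\ge0$. For $\operatorname{Im}z>0$ it is holomorphic, with derivative $\theta(z)=\sum_{k\in\mathbb Z}e(k^2z)$. With principal branches, Jacobi's law [MV, §10.1] reads
$$
\theta(-1/z)=\frac{1-i}2\sqrt z\;\theta(z/4)\qquad(\operatorname{Im}z>0).
$$
Put
$$
G(z):=4F(z/4)-(1+i)z^{3/2}F(-1/z).
$$
When we differentiate, the two theta terms cancel by Jacobi's law, leaving
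$$
G'(z)=-\tfrac32(1+i)\sqrt z\,F(-1/z)\qquad(\operatorname{Im}z>0).
$$
Both $G$ and $G'$ extend continuously to the positive real axis. For real $t$ we have $F(-t)=-\overline{F(t)}$, so the real part of $-(1+i)F(-t)$ is $A(t)$. In particular $\operatorname{Re}G(\alpha)=3C(\alpha)$ for $\alpha>0$.

Integrate $G'$ from $\beta+i\varepsilon$ to $\alpha+i\varepsilon$, where $0<\beta<\alpha$, let $\varepsilon\to0$, and take real parts. This gives
$$
C(\alpha)-C(\beta)=\frac12\int_\beta^\alpha\sqrt y\,A(1/y)\,dy.\tag{6.1}
$$
By (2.3), $C(\beta)\to0$ as $\beta\to0$. Inserting the uniformly convergent series for $A$ now gives (1.2).

By (6.1), $C'(\alpha)=\frac12\sqrt\alpha\,A(1/\alpha)$. Combined with (1.4), this yields
$$
\big(\alpha^{-3/2}C(\alpha)\big)'=-\tfrac12\alpha^{-5/2}B(\alpha).
$$
By (2.3), $\alpha^{-3/2}C(\alpha)\to0$ as $\alpha\to\infty$. Therefore
$$
C(\alpha)=\frac{\alpha^{3/2}}2\int_\alpha^\infty t^{-5/2}B(t)\,dt=\frac{\alpha^{3/2}}2\int_0^{1/\alpha}\sqrt y\,B(1/y)\,dy.
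$$
Inserting the series for $B$ gives (1.3), and the proof of Theorem 1 is complete. ∎
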